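\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\boxi}{\operatorname{box}}
\newcommand{\cubi}{\operatorname{cub}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}
\pagestyle{plain}
\title{Boxicity, Degeneracy, and Bounded Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{boxicity} (\emph{cubicity}) of a graph is the least $d$ for which it is the intersection graph of axis-parallel boxes (unit cubes) in $\mathbb{R}^d$. The \emph{dimension} of a poset is the least number of linear orders whose intersection is the poset.

Adiga, Chandran and Mathew bounded the cubicity of a $k$-degenerate graph on $n$ vertices by $O(k\log n)$. We prove a converse: every graph of degeneracy $k$ has a subgraph of boxicity at least $k/48$, and contains the cover graph of a poset of height two and dimension at least $k/96$. The linear dependence on $k$ is best possible.

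It follows that a monotone graph class has bounded expansion if and only if, for every $h$, the posets of height at most $h$ with cover graphs in the class have bounded dimension. This proves a conjecture of Joret, Micek and Wiechert. Boolean dimension and local dimension characterize bounded expansion in the same way.

We also show that $\min\{k\log n,n\}$ is the order of the largest boxicity and the largest cubicity of a $k$-degenerate graph whenever $k\ge(1+\varepsilon)\log_2\log n$. Finally, we show that the largest boxicity of a graph with crossing number at most $t$ is $\Theta(t^{1/4}(\log t)^{3/4})$, which closes the gap left by Adiga, Chandran and Mathew.
\end{abstract}

\section{Introduction}

A \emph{$d$-box} is a product of $d$ closed real intervals, and it is a \emph{$d$-cube} if all these intervals have length one. A \emph{$d$-box representation} of a graph $G$ assigns a $d$-box to each vertex, so that the edges are exactly the pairs of vertices whose boxes meet. The \emph{boxicity} $\boxi(G)$ is the least $d\ge1$ for which such a representation exists. Using cubes in place of boxes defines the \emph{cubicity} $\cubi(G)$. Both parameters are due to Roberts \cite{Roberts}, who bounded them by $n/2$ and $2n/3$ respectively for graphs on $n\ge2$ vertices. Clearly $\boxi(G)\le\cubi(G)$.

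The corresponding parameter of a poset $\cP$ is its \emph{dimension} $\dim(\cP)$, the least number of linear extensions whose intersection is $\cP$ \cite{DM}. Such a family of extensions is a \emph{realizer}. The \emph{height} of $\cP$ is the size of its largest chain. Its \emph{comparability graph} joins $x$ and $y$ whenever $x<y$, and its \emph{cover graph} joins them when, in addition, no element lies strictly between them.

Many theorems say that sparse graphs and posets have small dimension. This paper concerns the opposite direction. We ask whether sparsity is necessary, and whether the known bounds are attained.

\subsection{Previous Results on Sparsity and Dimension}

A graph is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$, and its \emph{degeneracy} is the least such $k$. Adiga, Chandran and Mathew \cite{ACM} proved that a $k$-degenerate graph $G$ on $n\ge 2$ vertices satisfies
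\begin{equation}\label{eq:ACM}
\cubi(G)\le(k+2)\lceil 2e\log n\rceil .
\end{equation}
They deduced that graphs with crossing number $t$ have boxicity $O(t^{1/4}(\log t)^{3/4})$, and gave examples with boxicity $\Omega(t^{1/4}(\log t)^{1/2})$. Their examples are the random posets of Erd\H{o}s, Kierstead and Trotter \cite{EKT}. These posets also show that (\ref{eq:ACM}) has the right order when $n^{\Omega(1)}\le k\le n/\log n$. For certain smaller $k$, Kierstead's work on the poset of $1$-sets and $k$-sets \cite{Kierstead} gives examples of boxicity $\Omega(k\log n/\log k)$.

For maximum degree $\Delta$, the bounds of F\"uredi and Kahn \cite{FK} and of Scott and Wood \cite{SW} were recently improved to the optimal $O(\Delta\log\Delta)$ by Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS}. Scott and Wood asked for the maximum boxicity of a $k$-degenerate graph of maximum degree $\Delta$. Majumder and Mathew \cite{MM} proved the upper bound $O(k\log\Delta)$.

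A parallel line of work bounds the dimension of a poset in terms of its height when its cover graph is sparse. This was done for planar cover graphs by Streib and Trotter \cite{ST}, for an excluded topological minor by Walczak \cite{Walczak}, and for all classes of bounded expansion by Joret, Micek and Wiechert \cite{JMW}. A class $\cC$ has \emph{bounded expansion} if for each $r$ there is a constant $c_r$ with the following property. If a graph in $\cC$ contains a subdivision of a graph $J$ with at most $r$ new vertices per edge, then $J$ has average degree at most $c_r$. A class is \emph{monotone} if it is closed under taking subgraphs.

\begin{conjecture}[Joret, Micek and Wiechert \cite{JMW}]\label{conj}
A monotone class $\cC$ has bounded expansion if and only if, for each $h$, the posets of height at most $h$ with cover graphs in $\cC$ have bounded dimension.
\end{conjecture}

Joret, Micek, Ossona de Mendez and Wiechert \cite{JMOW} proved an analogous characterization of nowhere dense classes, and described the ``if'' direction of Conjecture \ref{conj} as ``surprisingly (and frustratingly) open''. The difficulty is to obtain large dimension from a large but constant average degree. Comparing the number of subgraphs of a graph with the number of tuples of linear orders, as in \cite{HMT}, succeeds only when the average degree is much larger than $\log n$.

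\subsection{Boxicity in Terms of Linear Orders}

We say that a linear order on $V(H)$ \emph{separates} a pair $\{u,v\}$ \emph{in $H$} if, for one of the two ways of naming the pair, $u$ and all its neighbors in $H$ precede $v$. Only non-adjacent pairs can be separated. We use two known facts.

\begin{lemma}[see \cite{CR}]\label{lem:orders}
There are $\boxi(H)$ linear orders on $V(H)$ such that every non-adjacent pair is separated in $H$ by one of them.
\end{lemma}
\begin{proof}
For each coordinate of a box representation, order the vertices by the left ends of their intervals. If the interval of $u$ lies wholly to the left of that of $v$, then every interval meeting the former starts before the latter. \qed
\end{proof}

\begin{lemma}[Adiga, Bhowmick and Chandran \cite{ABC}]\label{lem:ABC}
If $G$ is the comparability graph of $\cP$, then $\dim(\cP)\le2\boxi(G)$.
\end{lemma}

\subsection{Our Results}

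\textbf{Main Result: }Every graph of average degree $d$ has a subgraph of boxicity at least $d/48$, and contains the cover graph of a poset of height at most two and dimension at least $d/96$ (Theorem \ref{thm:main}). Together with (\ref{eq:ACM}), this shows that every graph $G$ with $n\ge2$ vertices and degeneracy $k$ satisfies
\begin{equation}\label{eq:sandwich}
\frac{k}{48}\ \le\ \max_{H\subseteq G}\boxi(H)\ \le\ (k+2)\lceil2e\log n\rceil .
\end{equation}
Lower bounds linear in the average degree were known for random graphs \cite{ACS}. Here $G$ is arbitrary.

\medskip\noindent
\textbf{Consequence: }Conjecture \ref{conj} is true. It remains true if dimension is replaced by Boolean dimension or by local dimension. See Section \ref{sec:BE}.

\medskip\noindent
\textbf{Tightness of the Degeneracy Bound: }Fix $\varepsilon>0$. The right side of (\ref{eq:sandwich}) is attained up to a constant factor whenever $(1+\varepsilon)\log_2\log n\le k\le n/\log n$. Likewise, the answer to the question of Scott and Wood is $\Theta(k\log\Delta)$ whenever $(1+\varepsilon)\log_2\log\Delta\le k\le\Delta$. For smaller $k$ we do not determine the order, but we show that (\ref{eq:ACM}) is within a factor $O(\log^2k)$ of the maximum cubicity. See Section \ref{sec:log}.

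\medskip\noindent
\textbf{Tightness of the Crossing Number Bound: }The maximum boxicity of a graph with crossing number at most $t$ is $\Theta(t^{1/4}(\log t)^{3/4})$. We also determine the order of the maximum cubicity of such a graph on $n$ vertices. See Section \ref{sec:cross}.

\section{Preliminaries}

Graphs are finite and simple, posets are finite, and $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is shown. For a bipartite graph $H$ with sides $A$ and $B$, let $\cP_H$ be the poset on $A\cup B$ whose only strict relations are $a<b$ for $a\in A$, $b\in B$ and $ab\in E(H)$. The graph $H$ is both the cover graph and the comparability graph of $\cP_H$. If $a\in A$ and $b\in B$ are non-adjacent, then every realizer of $\cP_H$ has a member in which $b$ precedes $a$. In that member, the neighbors of $b$ also precede $a$.

We write $\Ent$ for entropy and $\Inf$ for mutual information. The \emph{deficiency} of a random element $Z$ of a finite set $\Omega$ is $\delta(Z)=\log|\Omega|-\Ent(Z)$. For every nonempty $E\subseteq\Omega$,
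\begin{equation}\label{eq:def}
\Pr[Z\in E]\cdot\log\frac{|\Omega|}{|E|}\le\delta(Z)+\log2 .
\end{equation}
Indeed, with $x=\Pr[Z\in E]$ we have $\Ent(Z)\le\log2+x\log|E|+(1-x)\log|\Omega|$. We also use the Chernoff--Hoeffding bounds and Harris's inequality, which says that increasing events in a product space are positively correlated (see \cite{AS}).

\section{Linear Orders and Degree Sequences}

An \emph{arc} of a graph $G$ is an ordered pair $(u,v)$ with $uv\in E(G)$. A set $F$ of arcs is \emph{closed} if there is a linear order $<$ on $V(G)$ such that
\[
(u,v)\in F,\quad uw\in E(G),\quad v<w\qquad\Longrightarrow\qquad(u,w)\in F .
\]
There are $n!$ linear orders, but the next lemma shows that only $2^{O(n)}$ closed sets have $O(n)$ arcs. This is what removes the factor $\log n$ from the counting argument. The idea of its proof is the one Chow \cite{Chow} used for threshold functions, and part (ii) is classical (see \cite{KS}).

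\begin{lemma}\label{lem:closed}
Let $G$ have $n$ vertices and average degree $d$.
\begin{enumerate}
\item[(i)] At most $\binom{f+n-1}{n-1}^2$ closed sets have exactly $f$ arcs.
\item[(ii)] $G$ has at most $(d+1)^n$ acyclic orientations.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that a closed set $F$ is determined by its in-degrees and out-degrees. Let $\pi(v)$ be the position of $v$ in an order witnessing that $F$ is closed. Give a set $F'$ of arcs the weight $\sum_{(u,v)\in F'}\pi(v)$. For each $u$, the arcs of $F$ leaving $u$ go to the last few neighbors of $u$. Hence $F$ is the unique set of maximum weight among the sets of arcs with the same out-degrees as $F$. But the weight of a set depends only on its in-degrees. So a set with the same in-degrees and out-degrees as $F$ equals $F$.

There are $\binom{f+n-1}{n-1}$ sequences of $n$ non-negative integers with sum $f$, and (i) follows. An acyclic orientation is closed, as a topological order shows, and its out-degrees determine its in-degrees. Thus there are at most $\prod_v(\deg(v)+1)\le(d+1)^n$ acyclic orientations. \qed
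\end{proof}

\begin{lemma}\label{lem:random}
Let $G$ have $n$ vertices, and obtain $H$ by deleting each edge of $G$ independently with probability $1/2$. With probability at least $1-2^{-n}$, no linear order separates in $H$ more than $12n$ of the pairs in $E(G)$.
\end{lemma}
\begin{proof}
Suppose that some order separates in $H$ exactly $f>12n$ of these pairs. Let $F$ be the set of arcs $(u,v)$ of $G$ such that $u$ and all its neighbors in $H$ precede $v$. Then $F$ is closed. It has $f$ arcs, which lie on $f$ distinct edges of $G$, and all these edges were deleted.

The family of closed sets depends only on $G$, and $f$ given edges are all deleted with probability $2^{-f}$. Since $\sum_f\binom{f+n-1}{n-1}0.9^f=10^n$, we have $\binom{f+n-1}{n-1}\le10^n\,0.9^{-f}$. By Lemma \ref{lem:closed}(i), the probability that such a set $F$ exists is at most
\[
\sum_{f>12n}100^n\,1.62^{-f}=\frac{1}{0.62}\left(\frac{100}{1.62^{12}}\right)^n\le\frac{0.31^n}{0.62}\le2^{-n},
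\]
where we used $1.62^{12}>326$. \qed
\end{proof}

\section{Boxicity and Degeneracy}

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n\ge2$ vertices, $m$ edges and average degree $d=2m/n$.
\begin{enumerate}
\item[(i)] Some subgraph of $G$ has boxicity at least $d/48$. A uniformly random spanning subgraph has boxicity at least $d/96$ with probability at least $1-2^{-n}-e^{-m/8}$.
\item[(ii)] Some bipartite subgraph $H$ of $G$ satisfies $\dim(\cP_H)\ge d/96$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $H$ be as in Lemma \ref{lem:random}, and let $X$ be the number of deleted edges. Every deleted edge is separated in $H$ by one of the orders of Lemma \ref{lem:orders}. So $\boxi(H)\ge X/(12n)$ with probability at least $1-2^{-n}\ge 3/4$. Both claims follow, because $\Pr[X\ge m/2]\ge1/2$ and $\Pr[X<m/4]\le e^{-m/8}$.

(ii) Take a spanning bipartite subgraph $G'$ of $G$ with at least $m/2$ edges. As above, $G'$ has a spanning subgraph $H$ that omits at least $m/4$ edges of $G'$ and satisfies the conclusion of Lemma \ref{lem:random} for $G'$. Let $ab$ be an omitted edge, with $a$ on the lower side. Any realizer of $\cP_H$ has a member in which $b$ precedes $a$, and this member separates $\{a,b\}$ in $H$. Hence $\dim(\cP_H)\ge m/(48n)=d/96$. \qed
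\end{proof}

A graph of degeneracy $k$ has a subgraph of minimum degree $k$. This gives the left side of (\ref{eq:sandwich}), which can be restated as follows.

\begin{corollary}\label{cor:deg}
If every subgraph of $G$ has boxicity at most $D$, then $G$ is $48D$-degenerate. In particular, $G$ is $(48D+1)$-colorable.
\end{corollary}

\subsubsection{Tightness of Theorem \ref{thm:main}.}
The complete graph $K_{d+1}$ has average degree $d$. Its subgraphs have boxicity at most $(d+1)/2$, so the bounds have the right order. It is also essential that edges may be deleted. Davies \cite{Davies} constructed graphs of boxicity at most $3$ with arbitrarily large girth and chromatic number, so Corollary \ref{cor:deg} fails for induced subgraphs even when the girth is large.

\section{Poset Dimension and Bounded Expansion}\label{sec:BE}

We recall two relaxations of dimension (see \cite{BPSTT}). The \emph{Boolean dimension} of $\cP$ is the least $D\ge 1$ for which there are $D$ linear orders on its elements and a function $\varphi:\{0,1\}^D\to\{0,1\}$ with the following property. For distinct $x$ and $y$, we have $x<y$ in $\cP$ exactly when $\varphi$ takes the value $1$ on the vector recording the orders in which $x$ precedes $y$.

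The \emph{local dimension} of $\cP$ is the least $D\ge 1$ for which there is a family of linear extensions of subposets of $\cP$ with two properties. Each element occurs in at most $D$ members, and whenever $x\not\le y$ in $\cP$, some member has $y$ before $x$.

Both parameters are at most $\dim(\cP)$. None of the three parameters increases on passing to a subposet.

\begin{lemma}\label{lem:variants}
For each $D$ there is a $d_0$ such that every graph of average degree at least $d_0$ has a bipartite subgraph $H$ for which $\cP_H$ has Boolean dimension greater than $D$. The same holds for local dimension.
\end{lemma}
\begin{proof}
At the cost of halving the average degree, we may assume that the given graph $G$ is bipartite, with sides $A$ and $B$. Let it have $n$ vertices and average degree $d$, so that it has $2^{dn/2}$ spanning subgraphs $H$.

Suppose that every $\cP_H$ has Boolean dimension at most $D$. Each linear order induces an acyclic orientation of $G$, and $H$ is determined by $D$ such orientations together with $\varphi$. Lemma \ref{lem:closed}(ii) gives $2^{dn/2}\le2^{2^D}(d+1)^{Dn}$. Thus $d/2\le2^D+D\log_2(d+1)$, which bounds $d$ in terms of $D$.

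Now suppose that every $\cP_H$ has local dimension at most $D$. Add one-element orders to a witnessing family until each vertex occurs exactly $D$ times, and name the occurrences of $v$ as $(v,1),\dots,(v,D)$. Concatenate the members of the family in some sequence, and also in the reverse sequence, keeping the order inside each member. This gives two linear orders on $V(G)\times[D]$.

An occurrence $(b,j)$ precedes $(a,i)$ in both orders exactly when the two belong to one member and $(b,j)$ comes first there. So an edge $ab$ of $G$, with $a\in A$ and $b\in B$, is missing from $H$ exactly when this happens for some $i$ and $j$. Consider the graph on $V(G)\times[D]$ that joins $(a,i)$ to $(b,j)$ whenever $ab\in E(G)$. It has average degree $Dd$, and two of its acyclic orientations determine $H$. Therefore $2^{dn/2}\le(Dd+1)^{2Dn}$, which again bounds $d$ in terms of $D$. \qed
\end{proof}

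\begin{theorem}\label{thm:BE}
For a monotone graph class $\cC$, let $\cC_h$ be the class of posets of height at most $h$ with cover graphs in $\cC$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cC$ has bounded expansion.
\item[(ii)] For every $h$, dimension is bounded on $\cC_h$.
\item[(iii)] For every $h$, Boolean dimension is bounded on $\cC_h$.
\item[(iv)] For every $h$, local dimension is bounded on $\cC_h$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (i) implies (ii) is the main theorem of \cite{JMW}, and (ii) implies (iii) and (iv).

Suppose that (i) fails. Then there is an $r$ such that, for graphs $J$ of arbitrarily large average degree, $\cC$ contains a subdivision of $J$ with at most $r$ new vertices per edge. Let $H$ be any bipartite subgraph of such a $J$, with sides $A$ and $B$. By monotonicity, the corresponding subdivision $H'$ of $H$ belongs to $\cC$.

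Direct each subdivided edge from its end in $A$ to its end in $B$, and let $\mathcal{Q}$ be the reachability order of this digraph. Vertices of $A$ are sources and vertices of $B$ are sinks, so every directed path with at least one arc stays within a single subdivided edge. Hence $\mathcal{Q}$ has height at most $r+2$ and its restriction to $A\cup B$ is $\cP_H$. As $H$ is simple, each arc is the only directed path between its ends. So the cover graph of $\mathcal{Q}$ is $H'$, and $\mathcal{Q}\in\cC_{r+2}$.

By Theorem \ref{thm:main}(ii) and Lemma \ref{lem:variants}, suitable choices of $J$ and $H$ make any one of the three parameters of $\cP_H$ arbitrarily large. The same then holds for $\mathcal{Q}$. Thus (ii), (iii) and (iv) all fail for $h=r+2$. \qed
\end{proof}

\begin{remark}
The proof is quantitative. If the posets in $\cC_{r+2}$ have dimension at most $D$, then one can take $c_r=96D$ in the definition of bounded expansion.
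\end{remark}

\section{Degenerate Graphs of Large Boxicity}\label{sec:log}

\subsection{A Lower Bound - Entropy Approach}

Fix a set $A$ of size $N$ and linear orders $<_1,\dots,<_D$ on it. Call a tuple $(w_1,\dots,w_k)\in A^k$ \emph{blocking} if there is an $a\in A\setminus\{w_1,\dots,w_k\}$ that, in each of the $D$ orders, precedes some $w_j$. If the orders come from a realizer of $\cP_H$, then no vertex of $B$ has the entries of a blocking tuple as its neighborhood. We shall show that blocking tuples are plentiful when $D$ is a small multiple of $k\log N$.

For a tuple $z=(a,w_1,\dots,w_K)$, let
\[
R(z)=\{i\in[D] : w_j<_i a\mbox{ for all }j\}.
\]
For a random tuple $Z$, let $\rho(Z)=\max_i\Pr[i\in R(Z)]$. The next lemma roughly halves $\rho$ at a small cost in entropy. Repeatedly halving the set of remaining orders is an idea from the study of suitable families of permutations; compare \cite{Kierstead}. We halve it by resampling a whole batch of elements, which avoids the loss of a factor $\log k$.

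\begin{lemma}\label{lem:halve}
Let $Z$ be a random element of $A^{K+1}$ whose first entry is uniform. Let $q$ be a positive integer, and let $p>0$ satisfy $\rho(Z)\le p\le1/q$. Then there is a random element $Z'$ of $A^{K+q+1}$ whose first entry is uniform, such that
\[
\rho(Z')\le\frac{\rho(Z)}{2}\Bigl(1+\frac{(q-1)p}{2}\Bigr)
\qquad\mbox{and}\qquad
\delta(Z')\le\delta(Z)+Dp\log\frac{e}{qp}.
\]
\end{lemma}
\begin{proof}
Let $Z^1,\dots,Z^q$ be independent copies of $Z$, with first entries $a^1,\dots,a^q$, and put $Y=\bigcup_jR(Z^j)$. Given $Y$, draw a second batch $(\tilde Z^1,\dots,\tilde Z^q)$ from the conditional distribution of the first batch, conditionally independently of it. The second batch gives the same set $Y$, and the two batches are exchangeable. In particular, the first entries $\tilde a^1,\dots,\tilde a^q$ of the second batch are independent and uniform. Define
\[
Z'=(Z^1,\tilde a^1,\dots,\tilde a^q).
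\]

We first bound the deficiency. We have
\[
\delta(Z')-\delta(Z)=\Inf(Z^1;\tilde a^1,\dots,\tilde a^q)\le\Inf(Z^1;Y)\le\Ent(Y)/q .
\]
The first inequality follows from conditional independence. For the second, independence of the $Z^j$ gives $\sum_j\Inf(Z^j;Y)\le\Ent(Y)$, and the $q$ terms are equal. Each $i$ lies in $Y$ with probability at most $qp\le1$. The entropy of a bit with mean $x$ is at most $x\log(e/x)$, which increases on $[0,1]$. So $\Ent(Y)\le Dqp\log(e/(qp))$, as required.

Now fix $i\in[D]$ and put $x=\Pr[i\in R(Z)]$. The number $U$ of indices $j$ with $i\in R(Z^j)$ is binomial with parameters $q$ and $x$. When $i\in Y$, let $o$ be the $<_i$-largest element of $\{a^j:i\in R(Z^j)\}$, and define $\tilde o$ in the same way from the second batch. Let $E$ be the event that $i\in Y$ and $\tilde o<_io$. Exchanging the batches shows that $\Pr[E]\le\frac12\Pr[U\ge1]$.

If $i\in R(Z')$, then $i\in R(Z^1)$ and $\tilde o<_ia^1\le_io$, so $E$ holds. Permuting the first batch changes neither the joint distribution nor the event $E$. Hence
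\begin{align*}
q\Pr[i\in R(Z')]&\le\Ex[U\mathbf{1}_E]\le\Pr[E]+\Ex[U]-\Pr[U\ge1]\\
&\le qx-\frac12\Pr[U\ge1]\le qx-\frac12\Bigl(qx-\binom q2x^2\Bigr).
\end{align*}
Thus $\Pr[i\in R(Z')]\le\frac x2\bigl(1+\frac{(q-1)x}{2}\bigr)$. Since $x\le\rho(Z)\le p$, the lemma follows. \qed
\end{proof}

\begin{lemma}\label{lem:blocking}
Let $N$ be sufficiently large and $s=\lfloor(\log N)/128\rfloor$. Let $m$ and $k$ be positive integers with $4m+\log_2s+3\le k\le\sqrt N$. For any $D=ms$ linear orders on $A$, at least $N^{k-1/4}$ tuples in $A^k$ are blocking.
\end{lemma}
\begin{proof}
Let $Z_0$ be uniform in $A^{2m+1}$. Then $\delta(Z_0)=0$, and $\rho(Z_0)\le1/(2m)$ by symmetry. For $\ell\ge0$ put $p_\ell=2^{-\ell}/m$ and $q_\ell=\lceil2^{-\ell}m\rceil$, so that
\[
(q_\ell-1)p_\ell\le4^{-\ell}\le q_\ell p_\ell\le1 .
\]
Obtain $Z_{\ell+1}$ from $Z_\ell$ by Lemma \ref{lem:halve} with parameters $p_\ell$ and $q_\ell$. This is allowed because, by induction,
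\[
\rho(Z_\ell)\le\frac{p_\ell}{2}\prod_{j=0}^{\ell-1}\Bigl(1+\frac{4^{-j}}2\Bigr)\le\frac{e^{2/3}}{2}\,p_\ell\le p_\ell .
\]
Stop after $L=\lceil\log_2(4s)\rceil$ steps. Then $\Ex|R(Z_L)|\le Dp_L\le1/4$, and
\[
\delta(Z_L)\le s\sum_{\ell\ge0}2^{-\ell}(1+\ell\log4)<5s .
\]
Besides its first entry, $Z_L$ has $2m+\sum_{\ell<L}q_\ell\le4m+L\le k$ entries. Append independent uniform entries to get $Z=(a,w_1,\dots,w_k)$. Then $\Pr[R(Z)\ne\emptyset]\le1/4$, and $\delta(Z)+\log2\le\frac18\log N$ for large $N$.

The tuples in $A^{k+1}$ whose first entry is repeated form a fraction at most $k/N\le N^{-1/2}$ of all tuples. By (\ref{eq:def}), $Z$ is one of them with probability at most $1/4$. Let $E$ be the set of tuples $z$ such that $R(z)=\emptyset$ and the first entry of $z$ is not repeated. Then $\Pr[Z\in E]\ge1/2$, and (\ref{eq:def}) gives $|E|\ge N^{k+1-1/4}$. Removing the first entry from a tuple in $E$ leaves a blocking tuple, and each blocking tuple arises at most $N$ times. \qed
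\end{proof}

\begin{lemma}\label{lem:construction}
Let $N$ be sufficiently large and $\log_2\log N<k\le\sqrt N$. There is a $k$-degenerate bipartite graph $H$ on $N+N^2$ vertices with
\[
\dim(\cP_H)>\frac{k-\log_2\log N}{4}\Bigl\lfloor\frac{\log N}{128}\Bigr\rfloor .
\]
\end{lemma}
\begin{proof}
Let $s$ be as in Lemma \ref{lem:blocking}, and put $m=\lceil(k-\log_2\log N)/4\rceil$ and $D=ms$. That lemma applies, since $\log_2s+3\le\log_2\log N-4$. Take disjoint sets $A$ and $B$ of sizes $N$ and $N^2$. Join each $b\in B$ to the entries of a uniformly random tuple in $A^k$, chosen independently for each $b$. The resulting graph $H$ is $k$-degenerate.

The probability that some $D$ orders on $A$ make none of the chosen tuples blocking is at most
\[
(N!)^D(1-N^{-1/4})^{N^2}\le\exp\bigl(N^{3/2}\log^2N-N^{7/4}\bigr)<1 .
\]
Fix an outcome in which no such orders exist, and consider any $D$ linear extensions of $\cP_H$. The tuple of some $b\in B$ is blocking for their restrictions to $A$. So some non-neighbor $a\in A$ of $b$ precedes a neighbor of $b$ in each extension. Then $a$ precedes $b$ in each extension, and the extensions do not form a realizer. \qed
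\end{proof}

\begin{theorem}\label{thm:log}
Fix $\varepsilon>0$, and let $n$ and $\Delta$ be sufficiently large. The following hold with implied constants depending only on $\varepsilon$.
\begin{enumerate}
\item[(i)] If $k\ge(1+\varepsilon)\log_2\log n$, then the maximum boxicity and the maximum cubicity of a $k$-degenerate graph on $n$ vertices are both $\Theta(\min\{k\log n,n\})$.
\item[(ii)] If $(1+\varepsilon)\log_2\log\Delta\le k\le\Delta$, then the maximum boxicity of a $k$-degenerate graph of maximum degree at most $\Delta$ is $\Theta(k\log\Delta)$.
\end{enumerate}
In each case, the maximum dimension of a poset with such a comparability graph has the same order.
\end{theorem}
\begin{proof}
The upper bounds are those of \cite{ACM,Roberts,MM} stated in the introduction, combined with Lemma \ref{lem:ABC}. For the lower bounds, by the same lemma, it suffices to find a suitable bipartite graph $H$ with $\dim(\cP_H)$ of the stated order. We may add isolated vertices freely. Let $x=n$ in case (i) and $x=\Delta$ in case (ii), and put $N=\lfloor\sqrt{x/2}\rfloor$.

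If $k\le\sqrt N$, use Lemma \ref{lem:construction}. Its graph has at most $x$ vertices, and $k-\log_2\log N\ge\varepsilon k/(1+\varepsilon)$. So the dimension is $\Omega(k\log x)$.

If $k>\sqrt N$, then $\log k=\Omega(\log x)$, and we use the following result of \cite{EKT}. There are constants $c_1,c_2>0$ such that, for all large $\nu$, some bipartite graph $H$ with $\nu$ vertices on each side has maximum degree at most $c_1\nu/\log\nu$ and satisfies $\dim(\cP_H)\ge c_2\nu$. In case (ii) take $\nu=\lfloor(k\log k)/c_1\rfloor$. In case (i) take the smaller of this number and $\lfloor n/2\rfloor$. In both cases the maximum degree is at most $k$, and the dimension is as required. \qed
\end{proof}

\subsubsection{Tightness of Lemma \ref{lem:construction}.}
The threshold $\log_2\log N$ is asymptotically correct for graphs of this kind. Suppose that $H$ is bipartite, has $n$ vertices, and has degree at most $k$ on one side. The suitable families of Hajnal and Spencer \cite{Spencer} (see also \cite{SW}) give $\dim(\cP_H)=O(k2^k\log\log n)$. This is $o(\log n)$ when $k\le(1-\varepsilon)\log_2\log n$.

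\subsection{Cubicity for Small Degeneracy}

Below the threshold, a counting argument in the style of Hansel \cite{Hansel} still gives a bound close to (\ref{eq:ACM}).

\begin{proposition}\label{prop:small}
For large $n$ and $2\le k\le\sqrt n$, some $k$-degenerate graph on $n$ vertices has cubicity $\Omega(k\log n/\log^2k)$.
\end{proposition}
\begin{proof}
The star on $n$ vertices has cubicity $\lceil\log_2(n-1)\rceil$ \cite{Roberts}, so we may assume that $k$ is large. Put $\nu=n-1$, $c=(k-1)/(4e)$ and $g=\lceil3\nu(\log c)/c\rceil$. By \cite[Section 6]{ACM}, the random graph $\mathcal{G}(\nu,c/(\nu-1))$ is $4ec$-degenerate with probability $1-o(1)$. The probability that it has two disjoint $g$-sets with no edge between them is at most $(e\nu/g)^{2g}e^{-cg^2/\nu}\le c^{-g}$. Choose a $(k-1)$-degenerate outcome $G_0$ with no such sets, and add a universal vertex $z$. The resulting graph is $k$-degenerate.

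Consider a $D$-cube representation of it. In each coordinate, let $\theta$ be the $g$-th smallest right end among the intervals of $G_0$. Fewer than $g$ of these intervals lie wholly to the left of $\theta$. By the choice of $G_0$, fewer than $g$ lie wholly to its right. Moreover, every interval contains an end of the interval of $z$, because all lengths are equal.

Give each vertex of $G_0$ a word of length $D$ over three letters. In each coordinate the letter names a point of the vertex's interval: the point $\theta$ if possible, and otherwise one of the two ends of the interval of $z$. Put $\eta=4g/\nu=O((\log k)/k)$. At least $\nu/2$ vertices have at most $\eta D$ letters other than $\theta$. The number of such words is at most
\[
\eta^{-\eta D}(1+2\eta)^D=\exp\bigl(O(D\log^2k/k)\bigr).
\]
Vertices with the same word form a clique, so there are at most $k$ of them. Hence the number of words is at least $\nu/(2k)$, and the bound follows. \qed
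\end{proof}

By Theorem \ref{thm:log} and Proposition \ref{prop:small}, for every $1\le k\le n/\log n$ the bound (\ref{eq:ACM}) is within a factor $O((\log\log\log n)^2)$ of the maximum cubicity.

\section{Boxicity, Cubicity, and Crossing Number}\label{sec:cross}

Let $CR(G)$ be the least number of crossings in a plane drawing of $G$. The examples used in \cite{ACM} have edge probability about $1/\log n$ everywhere. We keep the same order of average degree, but place the vertices along a line and make long edges rare. This saves a logarithmic factor in the number of crossings, while enough long edges remain to keep the dimension linear. The truncation of linear extensions to short lists in the proof goes back to \cite{EKT}.

\begin{lemma}\label{lem:band}
Let $s$ be a sufficiently large integer, $\ell=\lfloor\log s\rfloor$ and $n=s\ell$. There is a bipartite graph $H$ with $n$ vertices on each side such that $CR(H)\le8\ell s^4$ and $\dim(\cP_H)>n/200$.
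\end{lemma}
\begin{proof}
Divide the sides $A$ and $B$ into \emph{blocks} $A_1,\dots,A_\ell$ and $B_1,\dots,B_\ell$ of size $s$. Join $a\in A_i$ to $b\in B_j$ with probability $\frac12(1+|i-j|)^{-3}$, independently for all pairs. Put $L=\lceil5\ell^3\log n\rceil$ and $D=\lfloor n/200\rfloor$. With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item[(a)] For all $i$ and $j$, at most $s^2(1+|i-j|)^{-3}$ edges join $A_i$ to $B_j$.
\item[(b)] There is an edge between any $L$ vertices of $A$ and any $L$ vertices of $B$.
\end{enumerate}
Indeed, (a) follows from the Chernoff bound, and (b) fails with probability at most $n^{2L}\exp(-L^2/(2\ell^3))\le n^{-L/2}$.

\medskip\noindent
\textbf{The drawing: }Place the vertices on a convex arc, with $A_1\cup B_1$ first, then $A_2\cup B_2$, and so on. Draw the edges straight. The \emph{span} of an edge between $A_i$ and $B_j$ is the set of integers between $i$ and $j$, inclusive. Edges with disjoint spans do not cross. By (a), a given integer lies in the spans of at most $\sum_{r\ge0}2(r+1)s^2(1+r)^{-3}\le4s^2$ edges. So there are at most $\ell\binom{4s^2}{2}\le8\ell s^4$ crossings.

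\medskip\noindent
\textbf{Schemes: }A \emph{scheme} consists of $D$ lists of $L$ distinct vertices of $A$, and $D$ lists of $L$ distinct vertices of $B$. A pair $(a,b)\in A\times B$ \emph{defeats} the scheme if
\begin{itemize}
\item $a$ and $b$ are non-adjacent,
\item in every list containing $a$, some vertex before $a$ is adjacent to $b$, and
\item in every list containing $b$, some vertex before $b$ is adjacent to $a$.
\end{itemize}

Suppose that (b) holds and $\cP_H$ has a realizer with $D$ members, repetitions allowed. From each member, list the $L$ highest vertices of $A$ from the top down, and the $L$ lowest vertices of $B$ from the bottom up. We claim that no pair defeats this scheme.

Given non-adjacent $a$ and $b$, take a member in which $b$ is below $a$. In it, no vertex of $A$ at or above $a$ is adjacent to a vertex of $B$ at or below $b$. By (b), at least one of $a$ and $b$ therefore appears in a list of this member. That list violates the second or the third condition, which proves the claim.

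There are at most $n^{2DL}=\exp(s^{1+o(1)})$ schemes. It thus suffices to show that a fixed scheme is undefeated with probability at most $\exp(-s^{8/5-o(1)})$.

\medskip\noindent
\textbf{Costs: }Fix a scheme. Call a vertex \emph{heavy} if it is in more than $L$ lists. Remove the heavy vertices from all lists to get the \emph{reduced lists}. Call a vertex \emph{leading} if it is first in some reduced list. Each side has at most $D$ heavy vertices and at most $D$ leading vertices.

Suppose that $a\in A_i$ occurs in a reduced list and is not first in it. Let $\pi$ be the probability that a fixed vertex of $B_i$ has a neighbor before $a$ in that list. The \emph{cost} of this occurrence of $a$ is $\log(1/\pi)$. Costs on the side $B$ are defined symmetrically.

We claim that the costs in one reduced list add up to at most $9\ell$. An entry with exactly $j\ge1$ earlier entries from its own block costs at most $-\log(1-2^{-j})\le2^{1-j}$. Such entries contribute at most $2$ per block.

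Every other entry $v$ that has a cost is the first from its block. Let $r(v)\ge1$ be the least distance between its block index and that of an earlier entry. The cost of $v$ is at most $\log2+3\log(1+r(v))$. The entries with $r(v)\ge r$, together with the first entry of the list, have block indices pairwise at least $r$ apart. So at most $\ell/r$ entries have $r(v)\ge r$, and
\[
\sum_v\log(1+r(v))\le\sum_v\sum_{r=1}^{r(v)}\frac1r\le\sum_{r\ge1}\frac{\ell}{r^2}\le2\ell .
\]
The total is at most $2\ell+\ell\log2+6\ell\le9\ell$, as claimed.

Call a vertex \emph{good} if it is neither heavy nor leading, and the costs of its occurrences add up to at most $\ell/5$. On each side, at most $D+D+45D$ vertices are not good. As $94D<n/2$, there is an $i$ such that $A_i$ and $B_i$ each contain at least $s/2$ good vertices.

\medskip\noindent
\textbf{Independent trials: }For a vertex $v$ that is not heavy, let $S(v)$ consist of $v$ and all vertices that share a reduced list with it. Then $|S(v)|\le L^2$, and $u\in S(v)$ exactly when $v\in S(u)$. So $S(v)$ meets $S(u)$ for at most $L^4$ vertices $u$. We can therefore choose greedily a set $A'\subseteq A_i$ of at least $s/(2L^4)$ good vertices whose sets $S(a)$ are pairwise disjoint. Choose $B'\subseteq B_i$ in the same way. All these choices depend only on the scheme.

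For $(a,b)\in A'\times B'$, let $E_{ab}$ be the event that the three conditions for defeat hold with the reduced lists in place of the original ones. Since $a$ and $b$ are not heavy, $E_{ab}$ implies that $(a,b)$ defeats the scheme. The event depends only on the pairs in $S(a)\times S(b)$, so the events $E_{ab}$ are mutually independent.

The three conditions in $E_{ab}$ depend on disjoint sets of pairs. The first has probability $1/2$. Each of the other two is an intersection of increasing events, and has probability at least $e^{-\ell/5}\ge s^{-1/5}$ by Harris's inequality. Hence the probability that no $E_{ab}$ occurs is at most
\[
\exp\Bigl(-\frac{s^2}{4L^8}\cdot\frac{s^{-2/5}}{2}\Bigr)=\exp\bigl(-s^{8/5-o(1)}\bigr).
\]
So with probability $1-o(1)$, both (a) and (b) hold and every scheme is defeated. In that case $\dim(\cP_H)\ge D+1>n/200$. \qed
\end{proof}

\subsection{Boxicity and Crossing Number}

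\begin{theorem}\label{thm:crossbox}
For large $t$, the maximum boxicity of a graph with crossing number at most $t$ is $\Theta(t^{1/4}(\log t)^{3/4})$.
\end{theorem}
\begin{proof}
The upper bound is proved in \cite{ACM}. Let $s$ be the largest integer with $8s^4\log s\le t$, so that $s=\Theta((t/\log t)^{1/4})$. The graph of Lemma \ref{lem:band} has crossing number at most $t$. By Lemma \ref{lem:ABC}, its boxicity is at least $s\lfloor\log s\rfloor/400=\Omega(t^{1/4}(\log t)^{3/4})$. \qed
\end{proof}

\subsection{Cubicity and Crossing Number}

For cubicity, the bound in \cite{ACM} is $O(\log n+t^{1/4}\log t)$. The tools of that paper give slightly more, and Lemma \ref{lem:band} then shows that the result is optimal.

\begin{theorem}
For large $n$ and $t$, the maximum cubicity of a graph with $n$ vertices and crossing number at most $t$ is $\Theta\bigl(\min\{n,\ \log n+t^{1/4}(\log t)^{3/4}\}\bigr)$.
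\end{theorem}
\begin{proof}
The star gives the lower bound $\Omega(\log n)$. Apply Lemma \ref{lem:band} with the largest $s$ satisfying both $8s^4\log s\le t$ and $2s\log s\le n$. This gives the lower bound $\Omega(\min\{n,t^{1/4}(\log t)^{3/4}\})$.

For the upper bound, recall that $\cubi(G)\le2n/3$. Draw $G$ with at most $t$ crossings, and let $X$ be the set of ends of crossed edges, so that $|X|\le4t$. We use two facts from \cite[Section 5.2 and Corollary 1]{ACM}. First, the graph $G_1$ obtained from $G$ by making $X$ a clique has cubicity $O(\log n)$. Second, a $k$-degenerate graph on $\nu\ge2$ vertices has cubicity at most $(k+2)\lceil2e\log\nu\rceil$ even after any number of universal vertices are added.

Put $k=8+\lceil(t/\log t)^{1/4}\rceil$. Repeatedly delete vertices of degree at most $k$ from $G[X]$, and let $C$ be the set that remains. The crossing lemma (see \cite{AS}) states that a graph with $\nu$ vertices and $m\ge4\nu$ edges has crossing number at least $m^3/(64\nu^2)$. Applied to $G[C]$, it gives $|C|\le512t/k^3$.

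The graph $G[X\setminus C]$ is $k$-degenerate. So the graph $G_2$, obtained from $G$ by making every vertex outside $X\setminus C$ universal, has cubicity $O(k\log t)$. Take the product of cube representations of $G_1$ and $G_2$. For each $v\in C$, add a coordinate in which $v$ receives $[0,1]$, its neighbors receive $[1,2]$, and all other vertices receive $[2,3]$.

Adjacent vertices of $G$ meet in every coordinate. A non-adjacent pair has an end outside $X$, or lies within $X\setminus C$, or has an end in $C$. In each case its cubes are disjoint. Hence
\[
\cubi(G)=O(\log n+k\log t+t/k^3)=O\bigl(\log n+t^{1/4}(\log t)^{3/4}\bigr),
\]
as required. \qed
\end{proof}

\end{document}
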